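# A Short Proof of the (2, 2b+2) Bound for Degree Bounded Survivable Network Design

Claude

*Autonomous unpublished manuscript*

**Abstract**

Louis and Vishnoi showed that one can find, in polynomial time, a network that meets given edge-connectivity requirements, costs at most twice the optimum, and has degree at most $2b(v)+2$ at each vertex $v$ with degree bound $b(v)$. We give a short, self-contained proof. The inductive token redistribution of earlier proofs, with its case analysis, is replaced by one inequality summed over a laminar family. The inequality holds because a positive even integer is at least 2.

## 1 Introduction

**The degree-bounded survivable network design problem.** An instance of Deg-SNDP consists of an undirected graph with edge costs, a requirement $\rho(u,v)$ for each pair of vertices, and a degree bound $b(v)$ for each vertex of a set $W_0$. One seeks a cheapest subgraph that joins each pair $u,v$ by $\rho(u,v)$ edge-disjoint paths and respects the bounds. Deciding feasibility already includes the Hamiltonian Path problem, so approximation algorithms are allowed to exceed the bounds.

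**The iterative rounding approach.** Without degree bounds, Jain [4] obtained a 2-approximation by repeatedly rounding up an edge of value at least $1/2$ in an extreme point of the cut LP. Lau, Naor, Salavatipour and Singh [5] added a step that discards degree constraints, and achieved degrees $2b(v)+3$ with the same cost guarantee. Louis and Vishnoi [9] reduced this to $2b(v)+2$. Their algorithm works with half-integral bounds, and its analysis is an induction with three base cases, four inductive cases and three auxiliary claims.

The simplest earlier proof we know of is by Lau and Zhou [8]. Building on Lau and Singh [7], they obtain the stronger bound $\min\{b(v)+3\rho_{\max},\,2b(v)+2\}$. They round up an edge only when neither endpoint is constrained, so the bounds stay integral. Their analysis is again an inductive token redistribution with a case analysis.[^1]

**Our result.** We reprove the theorem of [9] in full. The algorithm uses the rounding rule of [8], and we claim no novelty for it or for the statement of the main lemma. Our contribution is the counting argument. It maintains no inductive invariant, does not branch on the number of children of a set, and treats tight cuts and tight degree constraints alike.

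**Overview and technique.** An extreme point is determined by a laminar family with one set per fractional edge. Let $W$ be the set of vertices that are still constrained. We sort the sets by their intersections with $W$. There are at most $2|W|$ different nonempty intersections, so four tokens per vertex of $W$ pay for one set with each intersection. Any other set $S$ avoids $W$ once at most one child $C$ is removed from it. A single inequality about $S\setminus C$ (Claim 4.2) pays for all these sets using only vertices outside $W$.

**Other related work.** Nagarajan, Ravi and Singh [10] gave a short proof of Jain's theorem using the fractional tokens of Bansal, Khandekar and Nagarajan [1]. Chekuri and Rukkanchanunt [2] gave a combinatorial counterpart. When $C=\emptyset$ and all edges have value below $1/2$, Claim 4.2 is the key step of [10] and [2]. What we add is the distinguished child $C$, which enters with both signs, and the sorting by intersections with $W$.

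The edge weights we use are those of [9]: an edge of value at least $1/2$ counts double, and our $y_e$ is twice its *corequirement*. Paying for a branching forest with four tokens per leaf goes back to [4].

**Organization.** Section 2 sets up the LP. Section 3 gives the algorithm and derives the theorem from a lemma on extreme points, which Section 4 proves.

[^1]: The descriptions of the proofs in [8] and [10] are from memory. No argument below relies on them.

## 2 Preliminaries

Let $G=(V,E)$ be a loopless graph, possibly with parallel edges, with costs $c\colon E\to\mathbb R_{\ge0}$ and bounds $b\colon W_0\to\mathbb Z_{\ge0}$. Write $\delta(S)$ for the set of edges with exactly one endpoint in $S$, and $x(A)=\sum_{e\in A}x_e$.

Put $R(S)=\max_{u\in S,\,v\notin S}\rho(u,v)$, with $R(\emptyset)=R(V)=0$. By Menger's theorem, an edge set meets the requirements exactly when it contains at least $R(S)$ edges of every cut $\delta(S)$. The function $R$ is integer-valued and *weakly super-modular* (see [4]): for all $S,T\subseteq V$,

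$$R(S)+R(T)\le R(A)+R(B)\quad\text{for }(A,B)=(S\cap T,\,S\cup T)\ \text{ or }\ (A,B)=(S\setminus T,\,T\setminus S).$$

For $W\subseteq W_0$, let $P(W)$ be the polytope of Figure 1. Let $\mathsf{lp}$ be the minimum of $\sum_e c(e)x_e$ over $P(W_0)$, which we assume is nonempty. Then $\mathsf{lp}$ is at most the optimal cost $\mathsf{opt}$.

$$
\begin{aligned}
x(\delta(S))&\ge R(S) &&\text{for all } S\subseteq V,\\
x(\delta(v))&\le b(v) &&\text{for all } v\in W,\\
0\le x_e&\le 1 &&\text{for all } e\in E.
\end{aligned}
$$

*Figure 1: The polytope $P(W)$.*

The cut constraints can be separated by minimum cut computations. Hence the ellipsoid method [3] finds a cheapest extreme point of $P(W)$ in polynomial time, also when some coordinates are fixed to 0 or 1. Everything below holds for any integer-valued weakly super-modular $R$, with the running time measured relative to a separation oracle.

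Given $x\in P(W)$, an edge $e$ is *light* if $0<x_e<1/2$, *heavy* if $1/2\le x_e<1$, and *fractional* if it is light or heavy.

## 3 Main Theorem and the Algorithm

**Theorem 3.1** (Main Theorem, [9]). *In polynomial time one can find an edge set that meets all connectivity requirements, costs at most $2\,\mathsf{lp}\le2\,\mathsf{opt}$, and has degree at most $2b(v)+2$ at every $v\in W_0$.*

The algorithm is given in Figure 2. The following lemma guarantees that Step 2(a) can always be carried out.

**Lemma 3.2** (Main Lemma). *If $x$ is a non-integral extreme point of $P(W)$, then*

- *some vertex of $W$ is incident to at most three light edges, or*
- *some heavy edge has no endpoint in $W$.*

> 1. Set $W:=W_0$, and let $x$ be a cheapest extreme point of $P(W)$.
> 2. While $x$ is not integral:
>
>    (a) If some $v\in W$ is incident to at most three light edges, remove $v$ from $W$. Otherwise, choose a heavy edge $e$ with no endpoint in $W$ and set $x_e:=1$.
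>
>    (b) Replace $x$ by a cheapest extreme point of the face of $P(W)$ obtained by fixing all integral coordinates of $x$.
> 3. Output $\{e:x_e=1\}$.

*Figure 2: The rounding algorithm.*

*Proof (of Main Theorem).* Step 2(a) keeps $x$ in $P(W)$. So the face in Step 2(b) is nonempty, and its extreme points are extreme points of $P(W)$. Each iteration decreases $|W|$ plus the number of fractional edges. Thus, after at most $|W_0|+|E|$ iterations, $x$ is integral and satisfies every cut constraint.

For the cost, consider

$$\Phi(x)=\sum_{e:\,x_e=1}c(e)+2\sum_{e\text{ fractional}}c(e)x_e .$$

Initially $\Phi\le2\,\mathsf{lp}$, and at the end $\Phi$ is the cost of the output. Rounding up a heavy edge does not increase $\Phi$. Neither does Step 2(b): it does not increase $\sum c(e)x_e$ over the unfixed edges, and an edge that reaches 1 only loses its factor 2.

For the degrees, a vertex that stays in $W$ ends with degree at most $b(v)$. Suppose $v$ is removed from $W$, and at that moment has $k$ incident edges of value at least $1/2$. If it has no light edge, then $k\le2b(v)$. If it has one, two or three, then $k/2<x(\delta(v))\le b(v)$, so $k\le2b(v)-1$. Either way, at most $2b(v)+2$ edges at $v$ have positive value, and the others remain 0 from then on. □

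## 4 Proof of Main Lemma

Fix a non-integral extreme point $x$ of $P(W)$, and let $F$ be its set of fractional edges. Let $\chi_S\in\mathbb R^F$ be the incidence vector of $\delta(S)\cap F$, and write $\chi_v$ for $\chi_{\{v\}}$. All inner products are taken over $F$.

Two sets *cross* if they intersect and neither contains the other. A family is *laminar* if no two members cross. We begin with the standard uncrossing lemma [4, 5, 6], and include its usual proof for completeness.

**Lemma 4.1.** *There is a laminar family $\mathcal L$ with $|\mathcal L|=|F|$ such that the vectors $\chi_S$, $S\in\mathcal L$, are linearly independent and each $x\cdot\chi_S$ is an integer.*

*Proof.* Call $S$ *tight* if $x(\delta(S))=R(S)$. Let $\mathcal M$ be a maximal laminar family of tight sets, and let $Z$ be the span of its vectors. We show that $\chi_S\in Z$ for every tight $S$.

If not, choose a counterexample $S$ crossing the fewest members of $\mathcal M$. By maximality it crosses some $T\in\mathcal M$. Take $A,B$ as in the definition of weak super-modularity. Every edge lies in at most as many of $\delta(A),\delta(B)$ as of $\delta(S),\delta(T)$, so

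$$R(A)+R(B)\le x(\delta(A))+x(\delta(B))\le x(\delta(S))+x(\delta(T))=R(S)+R(T).$$

Equality must hold throughout. Hence $A$ and $B$ are tight and $\chi_A+\chi_B=\chi_S+\chi_T$, so one of $A,B$ is also a counterexample.

A set that crosses neither $S$ nor $T$ either contains $S\cup T$ or lies in one cell of their Venn diagram, so it crosses neither $A$ nor $B$. Moreover, $T$ crosses $S$ but neither $A$ nor $B$. Thus $A$ and $B$ each cross fewer members of $\mathcal M$ than $S$ does, a contradiction.

Now add to $\mathcal M$ the singletons $\{v\}$ with $v\in W$ and $x(\delta(v))=b(v)$. The family stays laminar, and its vectors span $\mathbb R^F$ because $x$ is an extreme point. Let $\mathcal L$ be a subfamily giving a basis. Each $x\cdot\chi_S$ is an integer because $R$, $b$ and the coordinates of $x$ outside $F$ are integral. □

**Notation.** The *children* of $S\in\mathcal L$ are the maximal members of $\mathcal L$ properly contained in $S$. Let $O(S)$ be the set of vertices of $S$ that lie in no child. The sets $O(S)$ are pairwise disjoint. For $e\in F$ put

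$$m_e=\begin{cases}1&\text{if $e$ is light,}\\ 2&\text{if $e$ is heavy,}\end{cases}\qquad\qquad y_e=m_e-2x_e>0 .$$

The count rests on the following inequality, which we prove after using it.

**Claim 4.2.** *Let $S\in\mathcal L$, let $C$ be a child of $S$ or the empty set, and let $D_1,\dots,D_k$ $(k\ge0)$ be the children of $S$ other than $C$. Then*

$$\sum_{v\in O(S)}m\cdot\chi_v+\sum_{i=1}^k y\cdot\chi_{D_i}\ \ge\ 2+\bigl|\,y\cdot\chi_S-y\cdot\chi_C\,\bigr|. \tag{1}$$

*Proof (of Main Lemma).* Call $S\in\mathcal L$ *ordinary* if it avoids $W$, in which case we take $C=\emptyset$, or if it meets $W$ and has a child $C$ with $C\cap W=S\cap W$. For an ordinary set, $O(S)$ and all the $D_i$ avoid $W$.

Let $N$ be the number of ordinary sets, and let $Y$ be the sum of $y\cdot\chi_D$ over all $D\in\mathcal L$ that avoid $W$. Add up (1) over the ordinary sets. The right sides total at least $2N+Y$. The left sides total at most $\sum_{v\notin W}m\cdot\chi_v+Y$, since a set is a child of at most one set. Therefore

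$$2N\le\sum_{v\notin W}m\cdot\chi_v. \tag{2}$$

This is strict if $W=\emptyset$, because a maximal member of $\mathcal L$ then contributes a positive amount to $Y$ and is not a child.

The remaining sets have distinct nonempty intersections with $W$. Indeed, two sets with the same nonempty intersection are nested, and the larger is then ordinary. These intersections form a laminar family on $W$, and a laminar family of nonempty subsets of $n\ge1$ points has at most $2n-1$ members. Therefore

$$2(|\mathcal L|-N)\le4|W|, \tag{3}$$

and this is strict if $W\ne\emptyset$. Adding (2) and (3) gives

$$2|F|<\sum_{v\notin W}m\cdot\chi_v+4|W|. \tag{4}$$

Suppose the lemma fails. Let every light edge give one token to each endpoint, and let every heavy edge give two tokens to each endpoint outside $W$. A heavy edge has at most one such endpoint, so at most $2|F|$ tokens are given. But each $v\notin W$ receives $m\cdot\chi_v$ tokens, and each $v\in W$ receives at least four. This contradicts (4). □

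*Proof (of Claim 4.2).* Choose either sign, and set

$$p=\sum_{v\in O(S)}\chi_v,\qquad q=\sum_{i=1}^k\chi_{D_i}\pm(\chi_C-\chi_S).$$

It suffices to show that $m\cdot p+y\cdot q\ge2$. By Lemma 4.1, $q\ne0$ and $x\cdot q$ is an integer.

The singletons of $O(S)$, together with $D_1,\dots,D_k$, $C$ and $V\setminus S$, partition $V$. Every edge leaves zero or two of these parts, so every entry of $p+q$ is even. Only one incidence vector is subtracted in $p+q$, so every entry is at least $-1$. Hence $p+q\ge0$.

Since $m=y+2x$, we have

$$m\cdot p+y\cdot q\ =\ m\cdot(p+q)-2\,x\cdot q\ =\ 2\,x\cdot p+y\cdot(p+q).$$

The middle expression is an even integer. The last is positive, because $x$ and $y$ are positive on $F$, while $p$ and $p+q$ are nonnegative and not both zero. So the common value is at least 2. □

**Possible improvements?** The additive 2 in the theorem comes from the four tokens per constrained vertex in (3). We do not settle the question of [9] whether degrees $2b(v)+1$ are attainable, and we do not reprove the bound $b(v)+3\rho_{\max}$ of [8].

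**Extensions.** As in [9], integral lower bounds on degrees can be met exactly. Add the constraints $x(\delta(v))\ge l(v)$ to $P(W)$ and never remove them. Rounding up preserves them, and those that hold with equality only contribute further singletons in Lemma 4.1. The rest of the proof is unchanged.
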